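\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,latexsym}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[Parabolic combinatorial invariance for lower intervals]{A short proof of
the combinatorial invariance of parabolic Kazhdan--Lusztig polynomials of lower
intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marietti proved that, in every Coxeter group, the $H$-special matchings of a
lower Bruhat interval compute the parabolic Kazhdan--Lusztig $R$-polynomials,
and deduced the combinatorial invariance of the parabolic Kazhdan--Lusztig
polynomials of lower intervals. We give a short elementary proof of both
theorems. It assumes neither the classification of special matchings nor the
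corresponding theorem for ordinary Kazhdan--Lusztig polynomials, which is proved
along the way.
\end{abstract}

\maketitle

\section{Introduction}

Kazhdan and Lusztig \cite{KL} attached two polynomials $P_{u,v}(q)$ and
$R_{u,v}(q)$ to every pair of elements of a Coxeter group. Lusztig and Dyer
\cite{Dye} conjectured that these polynomials can be recovered from the Bruhat
interval $[u,v]$, viewed as an abstract poset. For lower intervals, those with
$u=e$, this was shown by du Cloux \cite{dC} and Brenti \cite{Bre} for certain
classes of groups, and by Brenti, Caselli and Marietti \cite{BCM} and Delanoy
\cite{Del} for all of them.

Given a Coxeter system $(W,S)$, a subset $H\subseteq S$ and $x\in\{-1,q\}$,
Deodhar \cite{Deo} defined parabolic versions $P^{H,x}_{u,v}$ and
$R^{H,x}_{u,v}$, indexed by minimal coset representatives $u,v\in W^H$. The
ordinary polynomials are those with $H=\emptyset$. Writing
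$[u,v]^H=[u,v]\cap W^H$, Marietti \cite{M16} extended the conjecture as follows.

\begin{con}\label{conj}
For $i=1,2$, let $(W_i,S_i)$ be a Coxeter system, $H_i\subseteq S_i$, and
$u_i\le v_i$ in $W_i^{H_i}$. If some poset isomorphism $[u_1,v_1]\to[u_2,v_2]$
carries $[u_1,v_1]^{H_1}$ onto $[u_2,v_2]^{H_2}$, then
$P^{H_1,x}_{u_1,v_1}=P^{H_2,x}_{u_2,v_2}$ and
$R^{H_1,x}_{u_1,v_1}=R^{H_2,x}_{u_2,v_2}$.
\end{con}

In \cite{M18} he settled the case of lower intervals, in a stronger form.

\begin{thm}\label{invariance}
For $i=1,2$, let $(W_i,S_i)$ be any Coxeter system, $H_i\subseteq S_i$, and
$v_i\in W_i^{H_i}$. Let $\psi\colon[e,v_1]\to[e,v_2]$ be a poset isomorphism
carrying $[e,v_1]^{H_1}$ onto $[e,v_2]^{H_2}$. Then, for all
$u,w\in[e,v_1]^{H_1}$,
\[
P^{H_1,x}_{u,w}=P^{H_2,x}_{\psi(u),\psi(w)}\qquad\text{and}\qquad
R^{H_1,x}_{u,w}=R^{H_2,x}_{\psi(u),\psi(w)}.
\]
\end{thm}

Behind this theorem is a recursion, which is the main result of \cite{M18}.
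Write $u\lhd z$ when $z$ covers $u$. A \emph{special matching} of $w$ is an
involution $M$ of $[e,w]$ such that $M(u)\lhd u$ or $u\lhd M(u)$ for every $u$,
and such that $M(u)\le M(z)$ whenever $u\lhd z$ and $M(u)\neq z$. It is
\emph{$H$-special} if $u\in W^H$ and $M(u)\lhd u$ imply $M(u)\in W^H$.

\begin{thm}\label{recursion}
Let $(W,S)$ be any Coxeter system, $H\subseteq S$, $w\in W^H$, and let $M$ be an
$H$-special matching of $w$. Then, for all $u\in[e,w]^H$,
\begin{equation}\label{rec}
R^{H,x}_{u,w}=
\begin{cases}
R^{H,x}_{M(u),M(w)} & \text{if } M(u)\lhd u,\\
(q-1)R^{H,x}_{u,M(w)}+qR^{H,x}_{M(u),M(w)} & \text{if } u\lhd M(u)\in W^H,\\
(q-1-x)R^{H,x}_{u,M(w)} & \text{if } u\lhd M(u)\notin W^H.
\end{cases}
\end{equation}
\end{thm}

Theorem~\ref{invariance} follows at once. For $w\ne e$, left multiplication by a
left descent of $w$ is an $H_1$-special matching $M$ of $w$, and
$\psi M\psi^{-1}$ is an $H_2$-special matching of $\psi(w)$. Applying
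\eqref{rec} to both and inducting on the length of $w$, we obtain the equality of
the $R$-polynomials. These determine the $P$-polynomials (see \S\ref{KLsec}).

\bigskip

The purpose of this paper is to give a short proof of Theorem~\ref{recursion}
from the basic properties of Bruhat order. The proof in \cite{M18} combines the
classification of special matchings \cite{CM1} with a long computation of
parabolic $R$-polynomials on cosets of dihedral subgroups. Barkley and Gaetz
\cite{BG} found a quick proof of Theorem~\ref{invariance}, but it takes the
theorem of \cite{BCM} as input and does not treat the recursion. The shorter proof
of that input given in \cite{CM2} again goes through the classification. Finally,
the recent preprint \cite{OAI} presents a proof of the full conjecture of Lusztig
and Dyer, which by \cite{BG} implies Conjecture~\ref{conj}. None of these results
is used here.

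Our argument has two parts. The first shows that, unless $w$ lies in a standard
parabolic subgroup of rank at most $2$, every special matching of $w$ commutes
with a multiplication matching that differs from it at $w$
(Proposition~\ref{key}). This gives \eqref{rec} for $H=\emptyset$. That strategy,
and statements of this kind, come from \cite{BCM,Del} (see also \cite{CM2}). The
new point is the proof, which never describes the matching. If multiplication by
a generator fails to commute with $M$, the failure is witnessed by one
alternating word. Since $M$ inserts just one letter into a reduced word, a few
subword tests show that not every descent of $M(w)$ can have such a witness.

The second part passes to arbitrary $H$ through Deodhar's formula for
$R^{H,x}_{u,w}$ as a sum over a coset, an idea we take from \cite{BG}. What we add
is that an $H$-special matching respects cosets (Lemma~\ref{cosets}), so that the
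recursion itself can be summed.

\section{Notation, definitions and preliminaries}

\subsection{Coxeter groups}
Let $(W,S)$ be a Coxeter system, with identity $e$, length function $\ell$,
Coxeter matrix $(m_{s,t})$, descent sets $D_L$ and $D_R$, and Bruhat order $\le$.
A \emph{coatom} of $z$ is an element $u\lhd z$. The notation $u\cdot z$ indicates
that $\ell(uz)=\ell(u)+\ell(z)$; then $u$ is a \emph{prefix} and $z$ a
\emph{suffix} of $uz$. For $J\subseteq S$, the subgroup generated by $J$ is $W_J$,
and ${}^JW$ (respectively $W^J$) is the set of elements with no left
(respectively right) descent in $J$. We use the following standard facts
\cite[Chapters 2 and 3]{BB}.

\begin{itemize}
\item \emph{Subword Property.} The elements $u\le z$ are the products of the
subwords of any given reduced word for $z$, and the subword can be taken reduced.
So every reduced word for $z$ is obtained by inserting one letter into a reduced
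word for any given coatom of $z$.
\item \emph{Word Property.} A word is reduced if no sequence of braid moves
creates two equal adjacent letters. Any two reduced words for an element are
related by braid moves.
\item Every $z$ has a unique \emph{$J$-factorization} $z=d\cdot c$ with
$d\in W_J$ and $c\in{}^JW$. We have $D_L(z)\cap J=D_L(d)$, and the map
$z\mapsto c$ preserves order. Symmetrically, the map sending $z$ to the element
$z^H$ of $W^H\cap zW_H$ preserves order.
\item An element of length at least $2$ has at least two coatoms.
\end{itemize}

Now let $J=\{s,t\}$ have two elements. In $W_J$ we have $u<z$ if and only if
$\ell(u)<\ell(z)$. An element $g\in W_J$ other than the longest one (if there is
one) has a unique reduced word, which is alternating, and we identify $g$ with
this word. If we insert a letter $a\notin J$ into it, we get a reduced word, and
the only braid moves available move $a$ past letters that commute with it.

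Erase from a reduced word for $z\in W$ all letters outside $J$, and then collapse
each run of equal letters to a single letter. We call the result the
\emph{$J$-trace} of the word. By the Subword Property, $[e,z]\cap W_J$ has a
maximum $\pi_J(z)$. It equals the trace if the trace has fewer than $m_{s,t}$
letters, and it is the longest element of $W_J$ otherwise.

\subsection{Special matchings}
If $l\in D_L(w)$ and $r\in D_R(w)$, then $\lambda_l(u)=lu$ and $\rho_r(u)=ur$ are
special matchings of $w$, by the Lifting Property \cite[Proposition 2.2.7]{BB}.
They are the \emph{multiplication matchings} of $w$.

Let $M$ be a special matching of $w$. We call $z\le w$ \emph{low} if
$z\lhd M(z)$, and \emph{high} otherwise. We write $M^-(z)$ and $M^+(z)$ for the
low and the high element of the pair $\{z,M(z)\}$. The next lemma is well known,
and will often be used without mention, both for $M$ and for multiplication
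matchings.

\begin{lem}\label{lift}
\begin{enumerate}
\item[(a)] The maps $M^-$ and $M^+$ preserve order. In particular, if $z$ is high
then $M$ restricts to a special matching of $z$.
\item[(b)] If $z$ is high, $u\lhd z$ and $u\neq M(z)$, then $u$ is high and
$M(u)\lhd M(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u\lhd z$. If $M(u)=z$, then $M^\pm(u)=M^\pm(z)$. Otherwise $u<z$ and
$M(u)<M(z)$. This gives (a), and (b) follows by comparing lengths.
\end{proof}

\subsection{Kazhdan--Lusztig polynomials}\label{KLsec}
The following facts are from \cite[\S\S2--3]{Deo}. The polynomials
$R^{H,x}_{u,w}$, for $u,w\in W^H$, vanish unless $u\le w$, equal $1$ if $u=w$, and
are determined by requiring \eqref{rec} for all left multiplication matchings.
The polynomials $P^{H,x}_{u,w}$ vanish unless $u\le w$, equal $1$ if $u=w$, have
degree less than $(\ell(w)-\ell(u))/2$ if $u<w$, and are determined by
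\[
q^{\ell(w)-\ell(u)}P^{H,x}_{u,w}(q^{-1})
=\sum_{z\in[u,w]^H}R^{H,x}_{u,z}(q)\,P^{H,x}_{z,w}(q).
\]
For $H=\emptyset$ we drop the superscripts. In that case \eqref{rec} holds for
right multiplication matchings too \cite[\S2]{KL}. Finally, by
\cite[Proposition 2.12]{Deo},
\begin{equation}\label{sum}
R^{H,x}_{u,w}=\sum_{h\in W_H}(-x)^{\ell(h)}R_{uh,w}\qquad(u,w\in W^H).
\end{equation}

\section{Preliminary results}\label{prelim}

Fix a special matching $M$ of an element $w$, and put
\[
I=[e,w],\qquad s=M(e).
\]
By Lemma~\ref{lift}, every high element is $\ge s$ and every low element is
$\le M(w)$. The letter $J$ always denotes a set $\{s,t\}$ with
$t\in S\setminus\{s\}$. Inversion is an automorphism of Bruhat order, so every
definition and statement below has a \emph{mirror image}, in which left and right
are exchanged.

The first assertion of the next lemma is contained in
\cite[Proposition 5.3]{BCM}.

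\begin{lem}\label{proj}
The set $I\cap W_J$ is stable under $M$. If $z\in I$ and $\pi_J(z)$ is low, then
$z$ is low and $\pi_J(M(z))=M(\pi_J(z))$.
\end{lem}
\begin{proof}
We show by induction on length that $M(u)\in W_J$ for every low $u\in W_J$; for
high $u$ this is clear. Let $u\ne e$, and choose a coatom $u'\ne u$ of $M(u)$.
Then $u'$ is high and $M(u')\lhd u$, so $u'\in W_J$ by induction. Thus $M(u)$ has
two coatoms in $W_J$, which forces $M(u)\in W_J$ by the Subword Property.

Now put $y=\pi_J(M^+(z))$. Since $M^+(y)$ lies in $W_J$ and is $\le M^+(z)$, the
element $y$ is high. Moreover $M(y)\le M^-(z)\le z$, so $M(y)\le\pi_J(z)\le y$.
If $\pi_J(z)$ is low, it must be $M(y)$. Then $M^+(z)\ne z$, and the claim follows.
\end{proof}

\begin{defi}
Let $g\neq e$ be a low element of $W_J$ such that $M(g)$ is not the longest
element of $W_J$. Then $M(g)$ is obtained by adding a letter at exactly one of the
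two ends of $g$. We call $g$ \emph{left-handed} or \emph{right-handed} according
to that end.

A \emph{left obstruction} for $l\in S$ is a left-handed element $g=l\cdot y$ such
that $y$ is either $e$ or right-handed. It is \emph{long} if $y\ne e$.
\emph{Right obstructions} are the mirror images of left obstructions.
\end{defi}

A left- or right-handed element of $W_J$ contains the letter $t$, and exists only
if $t$ does not commute with $s$. Conversely, every generator in $I$ that does not
commute with $s$ is left- or right-handed.

The next lemma is a form of the principle, due to \cite{BCM}, that commutation of
special matchings can be tested on dihedral intervals.

\begin{lem}\label{obstruction}
If $l\in S$ has no left obstruction, then $M(lz)=lM(z)$ whenever $z,lz\in I$.
\end{lem}
\begin{proof}
The identity is unchanged when $z$ and $lz$ are exchanged. Suppose that it fails
for $y\lhd g=ly$, with $\ell(y)$ minimal. So $M(g)\ne lM(y)$, and in particular
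$M(g)\ne y$. We show that $g$ is a left obstruction for $l$.

If $g$ were high, its coatom $M(g)\neq lg$ would have $l$ as a left descent, and
minimality would give $M(lM(g))=lg=y$. If $y$ were high, we would have
$lM(y)\le g$, and minimality would give $M(lM(y))=ly=g$. Both equalities
contradict $M(g)\ne lM(y)$. So $y$ and $g$ are low, and $M(y)\lhd M(g)$.

We have $l\notin D_L(M(y))$, since otherwise $M(y)=ly=g$. We have
$l\notin D_L(M(g))$, since otherwise $M(g)=lM(y)$. On the other hand, every coatom
$u\ne M(y)$ of $M(g)$ has $l$ as a left descent. This is clear for $u=g$. If
$u\ne g$, then $y\ne M(u)\lhd g$, so $l\in D_L(M(u))$. By minimality
$lu=M(lM(u))$, and this element is shorter than $u$.

Choose $p\in D_L(M(g))$, and let $M(g)=d\cdot c$ be the $\{l,p\}$-factorization.
Then $d\ne e$ is not the longest element, and it begins with $p$. If $c\ne e$, we
can delete either the last letter of $d$ or the last letter of a reduced word for
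$c$. This gives two distinct coatoms of $M(g)$ without $l$ as a left descent, which
is impossible. Hence $M(g)=d$, and $s\in\{l,p\}$ because $s\le M(g)$.

The coatom $g$ of $d$ begins with $l$, so $M(g)=p\cdot g$ and $g$ is left-handed.
The other coatom $M(y)$ begins with $p$. If $y\ne e$, then $y$ also begins with
$p$, so $y$ is right-handed.
\end{proof}

\begin{lem}\label{handed}
Let $g\in W_J$ be left-handed, with $M(g)=p\cdot g$.
\begin{enumerate}
\item[(a)] If $g$ ends with $t$ and $gs\in I$, then $gs$ is low.
\item[(b)] If $z\in I$, $\pi_J(z)=g$ and $D_L(z)\subseteq J$, then $M(z)=p\cdot z$.
\item[(c)] Let $z$ be as in {\rm(b)}, with $J$-factorization $z=d\cdot c$. If
$\pi_J(c)\ne e$ and $d_0\le d$, then $\pi_J(d_0c)$ is not right-handed.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Since $M(g)\ne gs$, if $gs$ were high then its coatom $g$ would be high.

(b) By Lemma~\ref{proj}, a reduced word for $M(z)$ has trace $pg$, and the deletion
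of one letter gives a reduced word for $z$, with trace $g$. The deleted letter must
be the first one belonging to $J$. No letter precedes it, because
$D_L(z)\subseteq J$.

(c) Put $z_0=d_0c$ and suppose that $\pi_J(z_0)$ is right-handed. Then
$z_0<M(z_0)\le M(z)$. Both $z_0$ and $M(z)=pz$ lie in $W_Jc$, hence so does
$M(z_0)$. Therefore $\pi_J(z_0)$ and $\pi_J(M(z_0))=M(\pi_J(z_0))$ end with the same
letter, namely the last letter of the trace of $c$. This contradicts
right-handedness.
\end{proof}

The next two lemmas exclude certain elements from $I$, by showing that no single
inserted letter can do all that is required of it. Special cases such as
Lemma~\ref{two}(a) go back to \cite{BCM}.

\begin{lem}\label{two}
Let $g\in W_{\{s,t\}}$ be left-handed and $g'\in W_{\{s,t'\}}$ right-handed, with
$t\ne t'$. Let $g''$ be the part of $g'$ that begins at its first $t'$. Let $f$ be
$g$, or $gs$ if $g$ ends with $t$, and assume that $f$ contains $s$. Then
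$fg''\notin I$. In particular:
\begin{enumerate}
\item[(a)] $bsa\notin I$ if $b\in S$ is left-handed and $a\in S$ is right-handed;
\item[(b)] $ga\notin I$ if $g\in W_J$ is left-handed, $\ell(g)\ge2$, and
$a\in S\setminus J$ is right-handed;
\item[(c)] $ag\notin I$ if $g\in W_J$ is a long left obstruction and
$a\in S\setminus J$ is left-handed.
\end{enumerate}
\end{lem}
\begin{proof}
Put $z=fg''$ and $J'=\{s,t'\}$, and suppose $z\in I$. The $J$-trace of the word
$fg''$ is $g$ or $gs$, and its $J'$-trace is $g'$ or $sg'$. These have fewer than
$m_{s,t}$ and $m_{s,t'}$ letters, respectively. So the only possible braid move
exchanges the last $t$ with the first $t'$. Thus the word is reduced, and in every
reduced word for $z$, an $s$ lies between any two letters $t$, between any two
letters $t'$, and before the first $t'$.

By Lemma~\ref{handed}(a) and its mirror image, $\pi_J(z)$ and $\pi_{J'}(z)$ are low.
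By Lemma~\ref{proj}, a reduced word for $M(z)$ arises from one for $z$ by inserting a
letter that lengthens both traces. This letter is $s$. To lengthen the $J'$-trace,
it must come after the last $t'$, hence after another $s$. So it can lengthen the
$J$-trace only at the right end, and $M(\pi_J(z))=\pi_J(z)\cdot s$. Then $\pi_J(z)$
ends with $t$, so it is $g$. This is impossible, as $g$ is left-handed.

Statements (a) and (b) are special cases. For (c), write $g=l\cdot y$ with $y$
right-handed, and let $y''$ be the part of $y$ that begins at its first $t$. Then
$asy''\le ag$, and $asy''\notin I$.
\end{proof}

\begin{lem}\label{uat}
Suppose that $t$ is right-handed and that $a\in S\setminus J$ does not commute with
$t$. If $u\in W_J$ is low and ends with $s$, then $uat\notin I$.
\end{lem}
\begin{proof}
Write $u=u_0\cdot s$. Then $u$ is not the longest element of $W_J$, and $u_0$ ends
with $t$, since $s$ is high. The reduced words for $z=uat$ are $u_0sat$ and, if $a$
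commutes with $s$, also $u_0ast$. Suppose $z\in I$.

By the mirror image of Lemma~\ref{handed}(b), $M(at)=ats$. Hence $ats\le M^+(z)$. As
$ats\not\le z$, the element $z$ is low.

By Lemma~\ref{proj}, $ua$ is low, and $M(ua)$ is obtained by inserting into $u_0sa$
or $u_0as$ a letter that lengthens the trace. So $M(ua)$ is $uta$, or $uat$, or
$p\cdot ua$ with $p\in J$. It is not $uat=z$, which is low. In the other two cases
$\tilde ua\le M(ua)\le M(z)$, where $\tilde u\in W_J$ has the same length as $u$ and
ends with $t$.

Each of $ats$ and $\tilde ua$ has only one reduced word, so both words are subwords
of a reduced word for $M(z)$. The latter is a reduced word for $z$ with one letter
inserted. To create the subword $ats$, the new letter must be an $s$ or a $t$ placed
after $a$, or a second $a$ placed before the first. In each case, the letters of $J$
that precede the last $a$ spell $u$ or $u_0$. So $\tilde ua$ is not a subword, a
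contradiction.
\end{proof}

\begin{lem}\label{prefix}
Let $g\in W_J$ be a long left obstruction for $l$. If $z\in I$, $g\le z$ and
$l\in D_L(z)\subseteq J$, then $g$ is a prefix of $z$.
\end{lem}
\begin{proof}
Write $g=l\cdot y$, and let $z=d\cdot c$ be the $J$-factorization. Suppose that $g$
is not a prefix of $d$. As $l\in D_L(d)$, this means that $d\neq e$ is a proper
prefix of $g$. Replace $c$ by the shortest initial segment of a reduced word for $c$
such that $g\le dc$. The hypotheses still hold, and now the word $dc$ has trace $g$,
and $\pi_J(c)\ne e$.

By Lemma~\ref{handed}(c), the trace of $(ld)\cdot c$ is not $y$. So deleting the
first letter does not shorten the trace, that is, $d=l$ and the first letter of $c$
that belongs to $J$ is again $l$. This cannot happen if $z$ is obtained by inserting
one letter from $S\setminus J$ into $g$, so the lemma is proved for such elements.

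In general, since $c\in{}^JW$, this second $l$ is preceded in $c$ by a letter
$a\notin J$ that does not commute with $l$. Then $l\,a\,l\,y$ is a subword of $dc$,
so $lay$ and $ag$ lie in $I$. Since $D_L(lay)=\{l\}$, the case already proved gives
$lay=ga$. So $a$ commutes with the letters of $y$, and in particular with $t$. Hence
$l=s$, and $a$ is left- or right-handed. As both $ga$ and $ag$ lie in $I$, this
contradicts Lemma~\ref{two}(b) or (c).
\end{proof}

\section{Main result}

We keep the notation of Section~\ref{prelim}, and begin by finding a multiplication
matching that commutes with $M$.

\begin{pro}\label{key}
Let $v=M(w)$. If $w$ lies in no standard parabolic subgroup of rank at most $2$,
then $w$ has a multiplication matching $N$ such that $MN=NM$ and $N(v)\lhd v$.
\end{pro}
\begin{proof}
We have $v\ne e$, and by Lemma~\ref{proj} no subgroup $W_{\{s,t\}}$ contains $v$. If
some $l\in D_L(v)$ has no left obstruction, then $lw=M(lv)\in I$ by
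Lemma~\ref{obstruction}. So $l\in D_L(w)$, and $N=\lambda_l$ works. The same holds
on the right. We therefore assume that every left descent of $v$ has a left
obstruction and every right descent has a right obstruction, and we derive a
contradiction. Obstructions are low, hence they are $\le v$.

\smallskip
\emph{Step 1: some descent of $v$ has a long obstruction.}
Otherwise, the left descents of $v$ are left-handed and its right descents are
right-handed. Then $s\not\le v$, by Lemma~\ref{two}(a). So $w=v_1\cdot s\cdot v_2$
with $v=v_1\cdot v_2$. If $b\in D_L(v_1)$, then $b$ is left-handed, and $bs\le w$ is
low by Lemma~\ref{handed}(a). This gives $bs\le v$, which is false. Hence $v_1=e$,
and symmetrically $v_2=e$, contrary to $v\neq e$.

\smallskip
By symmetry, we may assume that some $l\in D_L(v)$ has a long left obstruction
$g=l\cdot y$. Let $J=\{s,t\}$ be such that $g\in W_J$.

\smallskip
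\emph{Step 2: $D_L(v)\subseteq J$.}
Suppose $a\in D_L(v)\setminus J$, and let $g_a\in W_{\{s,a\}}$ be a left obstruction
for $a$. Then $a$ does not commute with $s$. Since $ag\le v$, Lemma~\ref{two}(c)
shows that $a$ is right-handed, and so $ga\notin I$ by Lemma~\ref{two}(b).

Take a reduced word for $v$ that begins with $l$, and an occurrence of $g$ in it that
uses the first letter. Together with the last $a$ of the word, it forms a subword
$g_1ag_2$, where $g=g_1\cdot g_2$ and $g_1\ne e$. If $a$ failed to commute with some
letter of $g_1$, then $l$ would be the only left descent of $g_1ag_2$, and
Lemma~\ref{prefix} would give $g_1ag_2=ga\notin I$. Hence $g_1=t$.

So $g_2=y$ begins with $s$ and occurs after the last $a$. The word for $v$ therefore
contains the part of $g_a$ up to its last $a$, followed by $y$. This contradicts
Lemma~\ref{two} for the left-handed element $g_a$ and the right-handed element $y$.

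\smallskip
\emph{Step 3: $D_R(v)\subseteq J$, and we may assume that $t$ is right-handed.}
By Step~2 and Lemma~\ref{prefix}, $g$ is a prefix of $v$. Suppose that
$g'\in W_{\{s,t'\}}$ is right-handed, with $t'\ne t$. Then $g'\le v$, and $t'$ does
not occur in $g$. So $gg''\le v$ in the notation of Lemma~\ref{two}, which is
impossible. Hence all right obstructions lie in $W_J$, and $D_R(v)\subseteq J$.

If $t$ is left-handed, then it is not a right obstruction, so all right obstructions
are long. In that case we pass to inverses. This gives a left descent of $v^{-1}$
with a long left obstruction in $W_J$, and makes $t$ right-handed. All that we have
proved applies to the new data.

\smallskip
\emph{Step 4: the contradiction.}
Let $v=d\cdot c$ be the $J$-factorization. Then $g$ is a prefix of $d$, and
$c\neq e$. Fix a reduced word for $c$. Its last letter $r$ lies in
$D_R(v)\subseteq J$. Let $p$ be its first letter belonging to $J$. Since
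$c\in{}^JW$, this letter is preceded in $c$ by a letter $a\notin J$ that does not
commute with $p$.

Suppose $p=s$. As $ga\le v$, Lemma~\ref{two}(b) shows that $a$ is left-handed. If
$r=t$, then $ast\le v$, contrary to Lemma~\ref{two}(a). If $r=s$, then a right
obstruction $g'$ for $r$ is long, and it is a suffix of $v$ by the mirror image of
Lemma~\ref{prefix}. So $ag'\le v$, contrary to the mirror image of
Lemma~\ref{two}(b).

Suppose $p=t$. If $g$ ends with $s$, put $u=g$. If $g$ ends with $t$ and $d\ne g$, put
$u=gs$. In both cases $uat\le v$, and $u$ is low by Lemma~\ref{handed}(a). This
contradicts Lemma~\ref{uat}. It remains to consider the case in which $d=g$ ends with
$t$. Let $c_1$ be the initial segment of $c$ that ends with its first $t$. Then
$z=g\cdot c_1$ is a prefix of $v$, so $D_L(z)\subseteq J$. Moreover $\pi_J(z)=g$, while
$\pi_J(c_1)=t$ is right-handed. This contradicts Lemma~\ref{handed}(c) with $d_0=e$.
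\end{proof}

We can now treat the ordinary polynomials, recovering \cite[Theorem 7.8]{BCM}. For a
special matching $M$ of $w$ and a function $F\colon I\to\mathbb Z[q]$, put
\[
(T_MF)(u)=
\begin{cases}
F(M(u)) & \text{if } M(u)\lhd u,\\
(q-1)F(u)+qF(M(u)) & \text{if } u\lhd M(u).
\end{cases}
\]
Let $R_z$ denote the function $u\mapsto R_{u,z}$ on $I$.

\begin{pro}\label{ordinary}
For every special matching $M$ of $w$, we have $R_w=T_MR_{M(w)}$. That is,
Theorem~\ref{recursion} holds for $H=\emptyset$.
\end{pro}
\begin{proof}
Suppose first that $w$ lies in a standard parabolic subgroup of rank at most $2$. Put
$r_0=1$, $r_1=q-1$, $r_2=(q-1)^2$, and $r_k=(q-1)r_{k-1}+qr_{k-2}$ for $k\ge3$. For
$u,z$ in that subgroup, let $Q_{u,z}=r_{\ell(z)-\ell(u)}$ if $u\le z$, and $Q_{u,z}=0$
otherwise. If $u\le w$ is high, then $M(u)\le M(w)$. If it is low, then $u\le M(w)$,
and $M(u)\le M(w)$ exactly when $\ell(w)-\ell(u)\ge3$. So $Q$ satisfies \eqref{rec} for
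every special matching of every element of the subgroup. Taking left multiplication
matchings, we see that $Q=R$, and this case is settled.

Otherwise, we induct on $\ell(w)$. Let $v$ and $N$ be as in Proposition~\ref{key}. An
orbit of the group generated by $M$ and $N$ is either a pair on which $M=N$, or has four
elements. In the second case, the definition of a special matching shows that
$u\lhd N(u)$ if and only if $M(u)\lhd NM(u)$, and likewise with $M$ and $N$ exchanged.
So the orbit is a product of two $2$-element chains, and $T_M$ and $T_N$ act on
different factors. It follows that $T_MT_N=T_NT_M$.

Since $M(N(w))=N(v)\lhd N(w)$, the matching $M$ restricts to a special matching of
$N(w)$. By induction, $R_{N(w)}=T_MR_{N(v)}$ on $[e,N(w)]$, and both sides vanish on the
rest of $I$. Using the recursion for the multiplication matching $N$ twice, we get
\[
R_w=T_NR_{N(w)}=T_NT_MR_{N(v)}=T_MT_NR_{N(v)}=T_MR_v. \qedhere
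\]
\end{proof}

Now let $w\in W^H$ and let $M$ be $H$-special. For $u\in[e,w]^H$, put
$C(u)=uW_H\cap I$.

\begin{lem}\label{cosets}
Let $u\in[e,w]^H$ be low. If $M(u)\notin W^H$, then $C(u)$ is stable under $M$. If
$M(u)\in W^H$, then all elements of $C(u)$ are low, and $M$ maps $C(u)$ bijectively onto
$C(M(u))$.
\end{lem}
\begin{proof}
Let $z\in I$ be low and put $y=M(z)^H$. Then $M^-(y)\le z$, and $M^-(y)\in W^H$ because
$M$ is $H$-special. So $M^-(y)\le z^H\le y$. Therefore
\begin{equation}\label{alt}
M(z)^H=z^H\qquad\text{or}\qquad M(z)^H=M(z^H).
\end{equation}
In particular, if $M$ matches an element of $C(u)$ with an element outside $C(u)$, then
$M(u)\in W^H$. This proves the first assertion.

Suppose $M(u)\in W^H$, and let $z\in C(u)$. Then $M(u)\le M^+(z)$, whereas
$M(u)\not\le z$ because $z^H=u$. So $z$ is low and $M(z)^H\ne u$, whence
$M(z)\in C(M(u))$ by \eqref{alt}. Thus $M$ maps $C(u)$ injectively into $C(M(u))$. On the
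other hand, $u\cdot h\le M(u)\cdot h$ for all $h\in W_H$, so $|C(M(u))|\le|C(u)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recursion}]
By \eqref{sum}, for $u,z\in[e,w]^H$ we have
\[
R^{H,x}_{u,z}=\sum_{y\in C(u)}(-x)^{\ell(y)-\ell(u)}R_{y,z}.
\]
We use this for $z=w$ and $z=M(w)$.

Suppose $M(u)\in W^H$, which covers the first two cases of \eqref{rec}. By
Lemma~\ref{cosets}, applied to $M^-(u)$, the matching $M$ is a bijection from $C(u)$ to
$C(M(u))$, and $\ell(M(y))-\ell(M(u))=\ell(y)-\ell(u)$ for all $y\in C(u)$. So \eqref{rec}
is obtained by summing the identities of Proposition~\ref{ordinary} over $y\in C(u)$ with
the weights above.

Suppose $M(u)\notin W^H$. By Lemma~\ref{cosets}, $C(u)$ is a union of pairs $y\lhd M(y)$.
For each pair, Proposition~\ref{ordinary} gives
\begin{align*}
R_{y,w}-xR_{M(y),w}&=(q-1-x)R_{y,M(w)}+qR_{M(y),M(w)}\\
&=(q-1-x)\bigl(R_{y,M(w)}-xR_{M(y),M(w)}\bigr),
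\end{align*}
since $q=-x(q-1-x)$ for $x\in\{-1,q\}$. Multiplying by $(-x)^{\ell(y)-\ell(u)}$ and summing
over the pairs, we obtain the third case of \eqref{rec}.
\end{proof}

We close with an example. Let $S=\{s,t,a\}$, with $m_{s,t}=4$, $m_{t,a}=3$ and
$m_{s,a}=2$. Let $H=\{s\}$ and $w=tsta\in W^H$. The interval $[e,w]$ is the product of
$[e,tst]$ and $\{e,a\}$. Match $e$ with $s$, $t$ with $ts$, and $st$ with $tst$ in the
first factor, and leave the second factor unchanged. The result is an $H$-special matching
$M$ of $w$ that is not a multiplication matching.

Here $t$ is right-handed and $st$ is left-handed. So $st$ is a long left obstruction for
$s$, the only left descent of $v=sta$. The right descent $a$ has no obstruction, and
Proposition~\ref{key} produces $N=\rho_a$. Since $M(t)=ts\notin W^H$,
Theorem~\ref{recursion} gives
\[
R^{H,x}_{t,w}=(q-1-x)R^{H,x}_{t,sta}=(q-1-x)(q-1)^2,
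\]
in agreement with the value $R^{H,x}_{t,w}=R^{H,x}_{e,sta}$ given by $\lambda_t$.

\end{document}
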